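# System-environment entanglement phase transitions at higher Rényi index

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Tomonaga-Luttinger liquid (TLL) that is measured locally, with the outcomes discarded, becomes entangled with its environment. Ashida, Furukawa, and Oshikawa predicted that, for TLL parameter $K>1/2$, the size-independent part of the second Rényi entropy jumps at a finite measurement strength. We determine when such a transition occurs for every integer Rényi index $n\ge2$, and we prove the answer for a lattice TLL. A phase with free replicas and a phase with locked replicas both occur if and only if $1/2<K<1-1/n$. This window is empty for $n=2$ and nonempty for every $n\ge3$. Inside it, the universal factor $g$ of ${\rm tr}\,\hat\rho^n$ is exactly $1$ at weak measurement and exactly $\sqrt n\,K^{(n-1)/2}$ at strong measurement. The proof uses a multiscale expansion for multicomponent logarithmic gases that converges for every scaling dimension above one. For the XXZ chain at zero magnetization, a field-theoretical argument gives the window $1/2<K<\min(1,n/4)$ and the strong-measurement value $g=2K^{n/2}$.

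## I. Introduction

When a critical chain of length $L$ is coupled locally to an environment, its entropy grows in proportion to $L$. The correction of order $L^0$ is universal and is given by the boundary entropy $\log g$ of a replicated conformal field theory [1–3]. Ashida, Furukawa, and Oshikawa (AFO) [1] studied this correction for the second Rényi entropy of a TLL under density measurement. For $K>1/2$ they predicted a jump from $g=1$ to $g=\sqrt{2K}$ at a finite measurement strength. Their evidence was a truncated functional renormalization group (RG) and exact diagonalization for $L\le16$.

This prediction is unsettled. It rests on a scenario for the shunted Josephson junction [4] that later work disputes [5]. For a related two-site channel, one numerical study reports a transition [6] and another finds none in the Rényi-2 correlator [7]. Three questions therefore remain:

- (i) Can a transition at finite strength be established without approximation?
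- (ii) For which $K$ and which Rényi indices $n$ does it occur?
- (iii) What is $g$ on its two sides?

We answer these questions for a lattice regularization of the TLL and of the measurement. Weak measurement couples two replicas through an operator of dimension $2K$. Strong measurement locks the replicas together, and the cheapest defect is a slip of one replica against the other $n-1$, with dimension $(1-1/n)/K$. The two regimes can be stable at the same $K$ only if $n\ge3$. We prove that these two dimensions decide the existence of the phases, and we compute $g$ at weak and at strong measurement.

Several earlier results are close to ours. First, two stable boundary fixed points at the same coupling were found perturbatively by Kane and Fisher and by Yi and Kane [8]. Our case $n=3$ corresponds to the latter authors' quantum Brownian motion on the triangular lattice, and the physical mechanism is theirs.

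Second, the values of $g$ at infinite measurement strength are known from field theory for the Rényi-Shannon entropy [9]. Thresholds that depend on the Rényi index have been obtained for decohered Laughlin states [10] and ordered by correlation inequalities for codes and rotors [11]. To our knowledge, a finite-strength transition of the decohered TLL at $n\ge3$ has been neither predicted nor proved.

Third, multiscale methods for inverse-square chains go back to Refs. [12], and a cluster expansion for the two-dimensional plasma appears in Ref. [13]. We use the flow equation of Brydges and Kennedy [14], with a norm that controls the term of order $L^0$. Our converse adapts the energy-entropy argument of Thouless and of Simon and Sokal [15].

Section II fixes the formulation, and Sec. III states the model and the theorem. Sections IV and V prove the theorem, using two lemmas established in the appendices. Section VI treats the XXZ chain by field theory and is not rigorous. Sections VII and VIII discuss experiments and open problems.

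## II. General formulation

### A. System-environment entanglement

Let a local channel turn the ground state $|\Psi_0\rangle$ of a ring of $L$ sites into $\hat\rho$. The Rényi entanglement entropy between system and environment is

$$S^{(n)}_{SE}=\frac{\log Z_n}{1-n},\qquad Z_n={\rm tr}\,\hat\rho^{\,n}.\tag{1}$$

The universal factor $g$ is defined by

$$\log Z_n=bL+\log g+o(1).\tag{2}$$

Equivalently, $S^{(n)}_{SE}=s_1L-s_0+o(1)$ with $s_0=\log g/(n-1)$.

### B. Replica representation

Suppose that the channel multiplies the matrix element $\rho(\varphi,\varphi')$ by $D(\varphi-\varphi')$. Then

$$Z_n=\Big\langle\prod_{a=1}^nD(\varphi^a-\varphi^{a+1})\Big\rangle_0,\qquad\varphi^{n+1}=\varphi^1,\tag{3}$$

where $\langle\cdot\rangle_0$ draws the $n$ replicas independently from $|\Psi_0|^2$. Let $\langle\cdot\rangle_n$ be the normalized average with the weight in Eq. (3).

We use unitary Fourier transforms, $\varphi_k=L^{-1/2}\sum_je^{-ikj}\varphi_j$ with $|k|\le\pi$. The fraction of the coherence of mode $k\ne0$ that survives the measurement is

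$$\mathcal R(k)=\frac{\langle|\varphi^1_k-\varphi^2_k|^2\rangle_n}{\langle|\varphi^1_k-\varphi^2_k|^2\rangle_0}.\tag{4}$$

Its numerator equals ${\rm tr}([\hat\varphi_k^\dagger,[\hat\varphi_k,\hat\rho]]\hat\rho^{n-1})/Z_n$. We call the replicas

- **free** if $1-\mathcal R(k)\le C|k|^\delta$,
- **locked** if $\mathcal R(k)\le C|k|^\delta$,

for some $C,\delta>0$, all large $L$, and all $k\ne0$. These are the Neumann and Dirichlet conditions on the relative fields. They exclude each other.

## III. Tomonaga-Luttinger liquid under a local measurement

We take the harmonic ring

$$\hat H=\sum_{j=1}^L\Big[2\pi K\,\hat\Pi_j^2+\frac{(\hat\varphi_{j+1}-\hat\varphi_j)^2}{8\pi K}\Big],\qquad[\hat\varphi_j,\hat\Pi_l]=i\delta_{jl},\tag{5}$$

with wave functions invariant under the global shift $\varphi\to\varphi+2\pi$. This is the zero-winding sector of the Villain lattice TLL [16], and $\varphi=2\phi$ in the notation of AFO. In the ground state the mean of $\varphi$ is uniform on $[0,2\pi)$, and

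$$|\Psi_0|^2\propto\exp\Big(-\frac\alpha2\sum_{k\ne0}\omega_k|\varphi_k|^2\Big),\qquad\alpha=\frac1{2\pi K},\quad\omega_k=2|\sin(k/2)|.\tag{6}$$

The density has a smooth part $\varphi_{j+1}-\varphi_j$ and an oscillating part with amplitude $e^{i\varphi_j}$. We measure both with strength $\mu>0$:

$$D(\chi)=\prod_je^{-\frac\mu2(\chi_{j+1}-\chi_j)^2}\,\frac{\vartheta(\chi_j)}{\vartheta(0)},\tag{7}$$

$$\vartheta(\chi)=\sum_{m\in\mathbb Z}e^{-m^2/2\mu+im\chi}=\sqrt{2\pi\mu}\sum_{w\in\mathbb Z}e^{-\frac\mu2(\chi-2\pi w)^2}.\tag{8}$$

This is a product of local channels. Each applies $e^{i\beta(\hat\varphi_{j+1}-\hat\varphi_j)}$ with Gaussian $\beta$, or $e^{im\hat\varphi_j}$ with discrete Gaussian $m$. For $n=2$, Eq. (3) is the antisymmetric sector of the AFO boundary action, with the cosine in Villain form. It includes the gradient term to which AFO attribute their transition.

**Theorem.** *Let $n\ge2$ be an integer and $K>0$.*

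*(a) If $K>1/2$, there is $\mu_->0$ such that for $\mu<\mu_-$ the replicas are free and $g=1$. If $K\le1/2$, they are free for no $\mu>0$.*

*(b) If $K<1-1/n$, there is $\mu_+<\infty$ such that for $\mu>\mu_+$ the replicas are locked and*

$$g=\sqrt n\,K^{(n-1)/2}.\tag{9}$$

*If $K\ge1-1/n$, they are locked for no finite $\mu$.*

*(c) Free replicas stay free when $\mu$ is decreased, and locked replicas stay locked when $\mu$ is increased.*

*Wherever $g$ is specified above, the error in Eq. (2) decays as a power of $L$.*

A transition from free to locked replicas therefore exists if and only if

$$\tfrac12<K<1-\tfrac1n.\tag{10}$$

For $n=2$ the window is empty, so in this model the locked phase predicted by AFO for $K>1/2$ does not occur.

For $n\ge3$ the window contains $K_n=n^{-1/(n-1)}$, where Eq. (9) equals one. For every other $K$ in the window, $s_0$ takes two different constant values at small and large $\mu$, and so it cannot be analytic in between. When $K>K_n$, it is larger at strong measurement. This does not conflict with the $g$-theorem, because neither phase flows to the other.

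## IV. Renormalization group analysis

We rewrite $Z_n$ exactly as two logarithmic gases, one dilute at small $\mu$ and the other dilute at large $\mu$.

Define $T$ on replica space by $(T\varphi)^a=\varphi^a-\varphi^{a+1}$. The matrix $T^{\mathsf T}T=TT^{\mathsf T}$ has eigenvalues $\lambda_p=4\sin^2(\pi p/n)$ for $p=0,\dots,n-1$. A subscript $p$ denotes the corresponding Fourier component. Let $P$ project onto $V=\{v\in\mathbb R^n:\sum_av^a=0\}$, and set

$$\Lambda=V\cap\mathbb Z^n=T\mathbb Z^n=T^{\mathsf T}\mathbb Z^n,\qquad\Gamma_p=\alpha\omega_k+\mu\lambda_p\omega_k^2.$$

The ground state and the gradient factors together give the Gaussian weight $\exp(-\frac12\sum\Gamma_p|\varphi_{kp}|^2)$.

### A. Weak measurement

The first form of Eq. (8) inserts $\exp(i\sum_jX_j\cdot\varphi_j)$, where $X_j=T^{\mathsf T}s_j$ and $s_j\in\mathbb Z^n$. The zero modes impose $\sum_jX_j=0$. Integrating the other modes gives

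$$Z_n=\vartheta(0)^{-nL}\prod_{k,p}\big(1+\mu\lambda_p\omega_k/\alpha\big)^{-1/2}\;\Xi_{\rm w}.\tag{11}$$

The gas partition function $\Xi_{\rm w}$ is specified in Sec. IV C.

### B. Strong measurement

The second form of Eq. (8) inserts $\exp(-\frac\mu2\sum_j|T\varphi_j-2\pi w_j|^2)$ with $w_j\in\mathbb Z^n$. Shifting all $w_j$ by $Tr$, with $r\in\mathbb Z^n$, is equivalent to shifting the zero modes by $-2\pi r$. We may therefore sum over $w$ modulo constant vectors in $\Lambda$, and integrate the zero modes over $\mathbb R^n/2\pi\mathbb Z(1,\dots,1)$.

This space is $V$ times a circle of length $2\pi\sqrt n$, and the measure is $d^n\bar\varphi/(2\pi)^n$. All integrals are Gaussian, and

$$Z_n=\Big(\frac{\sqrt{2\pi\mu}}{\vartheta(0)}\Big)^{nL}\sqrt n\prod_{p\ne0}\Big[\frac1{2\pi\mu\lambda_pL}\prod_{k\ne0}\frac{\alpha\omega_k}{\Gamma_p+\mu\lambda_p}\Big]^{1/2}\Xi_{\rm s}.\tag{12}$$

To label the classes of $w$, put $z_j=\sum_aw_j^a$ and $v_j=w_{j+1}-w_j-(z_{j+1}-z_j)e_1\in\Lambda$. The only constraint on these variables is $\sum_jv_j=0$. We set $s_j=(v_j,z_j)\in\Lambda\times\mathbb Z\cong\mathbb Z^n$ and $X_j=P(w_{j+1}-w_j)$.

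### C. Common form of the two gases

In both cases $\Xi=\sum_se^{-E(s)}$, summed over configurations with $\sum_jX_j=0$, where

$$E=\sum_jU(s_j)+\sum_{k\ne0,\,p\ne0}\frac{F_p(\omega_k)}{\omega_k^2}|X_{kp}|^2,\qquad X_j=q(s_j)+d(s_{j+1})-d(s_j).\tag{13}$$

The charge $q\in\Lambda$ and the dipole moment $d\in V$ are linear in $s_j$:

| | weak gas | strong gas |
|---|---|---|
| $q$ | $T^{\mathsf T}s$ | $v$ |
| $d$ | $0$ | $z\,Pe_1$ |
| $U$ | $s\cdot s/2\mu$ | $2\pi^2\mu z^2/n$ |
| $F_p$ | $\omega^2/2\Gamma_p$ | $2\pi^2\mu\Gamma_p/(\Gamma_p+\mu\lambda_p)$ |
| $G_p\equiv F_p'(0)/\pi$ | $K$ | $1/(K\lambda_p)$ |

The function $F_p(\omega_k)$ is smooth for $k\in[0,2\pi]$ and vanishes at both ends. Expand it as $\sum_{\ell\ge1}J_{\ell,p}(2-2\cos\ell k)$. Four integrations by parts give

$$J_{\ell,p}=G_p/\ell^2+O(M/\ell^4),\tag{14}$$

where $M\ge1$ bounds the first four $k$-derivatives. Regarding $J_\ell$ and $G$ as matrices on $V$, we obtain

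$$E=\sum_xU(s_x)+\sum_{\ell\ge1}\sum_xY_{x,\ell}\cdot J_\ell Y_{x,\ell},\qquad Y_{x,\ell}=\sum_{j=x}^{x+\ell-1}X_j.\tag{15}$$

Windows with $\ell>L$ wrap around the ring. Since $\sum_xY_{x,\ell}=\ell\sum_jX_j$, the series diverges for non-neutral configurations. Neutrality is thus automatic in Eq. (15).

The smallest scaling dimension is $\Delta=\min_{0\ne v\in\Lambda}v\cdot Gv$. In the weak gas, the shortest vectors have $|v|^2=2$. In the strong gas, $v=Tr$ gives $v\cdot Gv=(nK)^{-1}\sum_{a<b}(r^a-r^b)^2$, and a nonconstant $r$ has at least $n-1$ unequal pairs. Hence

$$\Delta_{\rm w}=2K,\qquad\Delta_{\rm s}=(1-1/n)/K.\tag{16}$$

The same Gaussian integrations, with $\sum_p\lambda_p=2n$, express $\mathcal R$ through either gas:

$$1-\mathcal R=\sum_p\frac{\lambda_p}{2n}\Big[1-\frac{\alpha\omega}{\Gamma_p}+\frac{\alpha\omega}{\Gamma_p^2}\langle|X_{kp}|^2\rangle_{\rm w}\Big],\tag{17}$$

$$\mathcal R=\sum_p\frac{\lambda_p}{2n}\Big[\frac{\alpha\omega}{\Gamma_p+\mu\lambda_p}+\frac{4\pi^2\alpha\mu^2\lambda_p}{\omega(\Gamma_p+\mu\lambda_p)^2}\langle|X_{kp}|^2\rangle_{\rm s}\Big].\tag{18}$$

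In each bracket, the part without $X$ is nonnegative and $O(\omega)$. The coefficient of $\langle|X_{kp}|^2\rangle$ lies between two positive multiples of $1/\omega$. Call a gas *bound* if

$$\langle|X_k|^2\rangle\le C|k|^{1+\delta}\tag{19}$$

for some $C,\delta>0$, all large $L$, and all $k\ne0$. Then the replicas are free exactly when the weak gas is bound, and locked exactly when the strong gas is bound.

### D. Stability of the two phases

Let $E_{\le\ell_0}$ be Eq. (15) with the terms $\ell>\ell_0$ omitted.

**Lemma 1.** *Suppose $\Delta>1$, and choose $\delta,\eta\in(0,\frac12)$ with*

$$\frac{1+2\delta}{1-\eta}+\eta\le(1-\eta)\Delta.\tag{20}$$

*There is $\epsilon_0>0$, depending only on $n,G,q,d,\delta,\eta$, with the following property. Assume that for some $\ell_0$ and $\kappa$*

1. *$(1-\eta)G\le\ell^2J_\ell\le2G$ for all $\ell>\ell_0$;*
2. *$E_{\le\ell_0}(s)\ge\kappa\sum_x|s_x|_1$ for all $s$, neutral or not;*
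3. *$\ell_0^3e^{-\kappa}\le\epsilon_0$.*

*Then the gas is bound, and $\log\Xi=b'L+O(L^{-\delta/2})$ for some $b'$.*

**Lemma 2.** *If $\Delta\le1$, the gas is not bound for any $\mu$.*

The proofs are in Appendices A and B. Lemma 2 and Eq. (16) give the negative statements of the theorem.

We now check the hypotheses of Lemma 1. The second term of $E_{\le\ell_0}$ is $\sum_{k,p}Q_p(k)|X_{kp}|^2$, with $Q_p$ a trigonometric polynomial. Combining Eq. (14) with

$$\sum_{\ell\ge1}\frac{2-2\cos\ell k}{\ell^2-1/4}=\pi\omega_k,\qquad2-2\cos\ell k\le\ell^2\omega_k^2,$$

we find

$$Q_p\ge\frac{F_p(\omega)-\omega F_p'(0)}{\omega^2}-\frac{CM}{\ell_0}.\tag{21}$$

The bound extends to $k=0$ by continuity.

For the weak gas with $\mu\le1$, both $M$ and the first term of Eq. (21) are bounded uniformly in $\mu$. A fixed $\ell_0$ therefore satisfies hypothesis 1. Hypothesis 2 holds with $\kappa=1/2\mu-C$, and hypothesis 3 follows for small $\mu$.

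For the strong gas with $\mu\ge1$, we have $M=O(\mu)$ and take $\ell_0=\lceil\mu\rceil$. Hypothesis 1 holds for large $\mu$. The first term of Eq. (21) is

$$2\pi^2\,\frac{\mu^2\lambda_p^2-\alpha\mu\lambda_p\omega-\alpha^2}{\lambda_p(\Gamma_p+\mu\lambda_p)}\ge c\mu\tag{22}$$

for large $\mu$ and some $c>0$. Thus $E_{\le\ell_0}\ge c'\mu\sum_j(|X_j|^2+z_j^2)$. Since $\sum_j|v_j|^2\le\sum_j(2|X_j|^2+8z_j^2)$, hypothesis 2 holds with $\kappa$ proportional to $\mu$. Hypothesis 3 follows for large $\mu$.

For part (c), we use the inequality of Regev and Stephens-Davidowitz [17]: under a centered Gaussian measure on a lattice, the squares of any two linear functions have nonnegative covariance. Increasing the quadratic form $E$ therefore decreases $\langle|X_k|^2\rangle$. The weak-gas energy decreases with $\mu$ and the strong-gas energy increases with $\mu$, which proves (c).

## V. Boundary entropy

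By Lemma 1, $\Xi_{\rm w}$ at small $\mu$ and $\Xi_{\rm s}$ at large $\mu$ contribute nothing to $g$. Only the Gaussian prefactors remain. For any function $f$ smooth on $[0,2]$, the trapezoidal rule gives

$$\sum_kf(\omega_k)=L\int_0^{2\pi}\frac{dk}{2\pi}f(\omega_k)+O(1/L),\tag{23}$$

where the sum includes $k=0$.

### A. Weak measurement

The logarithm of the product in Eq. (11) has the form (23). Hence $g=1$.

### B. Strong measurement

Use $\prod_{k\ne0}\omega_k=L$ and restore the $k=0$ factor in Eq. (12). The bracket becomes

$$\frac1{2\pi\mu\lambda_pL}\cdot L\cdot\frac{\mu\lambda_p}\alpha\prod_k\frac\alpha{\Gamma_p+\mu\lambda_p}=K\prod_k\frac\alpha{\Gamma_p+\mu\lambda_p}.\tag{24}$$

By Eq. (23), the last product contributes no constant. Each of the $n-1$ relative modes therefore supplies $K^{1/2}$, and the circle of the common mode supplies $\sqrt n$. This gives Eq. (9) and completes the proof of the theorem. ∎

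## VI. Spin-1/2 XXZ chain

This section relies on bosonization and perturbative RG. For the dephasing channel of AFO, the weight in Eq. (3) is $\exp[-\mu\sum_{a,j}(1-\sigma_j^{z,a}\sigma_j^{z,a+1})]$.

### A. Phase diagram

Suppose that the non-oscillating boundary operators are $e^{iv\cdot\varphi}$, with $v$ in a lattice $\mathcal L\subset\mathbb Z^n$ of rank $r$. They have dimension $K|v|^2$. When they dominate, they pin $\varphi$ to $2\pi\mathcal L^*$ within the span of $\mathcal L$, and a slip by $2\pi v^*$ has dimension $|v^*|^2/K$.

As in Sec. V, each pinned direction contributes $K^{1/2}$ to $g$. The remaining factor is the volume of the set of minima on $\mathbb R^n/\mathbb Z^n$, which equals the unit-cell volume of $\mathcal L$. Thus

$$g=K^{r/2}\,{\rm vol}(\mathcal L).\tag{25}$$

At generic magnetization $\mathcal L=\Lambda$, and Eqs. (9) and (10) apply.

At zero magnetization, $\cos(\varphi^a+\varphi^{a+1})$ is also allowed, so $\mathcal L$ consists of all integer vectors with even sum. Its unit cell has volume $2$, and its shortest vectors have $|v|^2=2$. The shortest dual vectors are found among $(1,0,\dots,0)$ and $(\frac12,\dots,\frac12)$. Both phases are therefore stable for

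$$\tfrac12<K<\min(1,n/4),\qquad\text{with }g=1\text{ and }g=2K^{n/2}.\tag{26}$$

The chain is known to reach this pinned state at $\mu=\infty$ when $n>4K$ [9], so the two phases lie at opposite ends of the $\mu$ axis. In terms of the anisotropy $\Delta_z$, a transition is predicted for $1/2<\Delta_z<1$ when $n=3$, and for $0<\Delta_z<1$ when $n\ge4$. For example, at $n=4$ and $\Delta_z=1/2$, $g$ changes from $1$ to $9/8$.

For $n=2$ and $K>1/2$, the state at $\mu=\infty$ has $g=\sqrt{2K}$. Its slips have fugacity $e^{-4\mu}$ and dimension $1/2K<1$. They destroy the locking beyond a length of order $\exp[8K\mu/(2K-1)]$, which is $e^{8\mu}$ at $K=1$. This length is large enough to account for the plateau that AFO observed at $L\le16$.

### B. Critical point

Let $\epsilon=2K-1$ be small, and perturb the action by $-\sum_{a\ne b}u_{ab}\int dx\,e^{i(\varphi^a-\varphi^b)}$ with $u_{ab}=u_{ba}$. Fusing the operators $(ac)$ and $(cb)$ produces $(ab)$, so

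$$\frac{du_{ab}}{dl}=-\epsilon u_{ab}+2\sum_{c\ne a,b}u_{ac}u_{cb}.\tag{27}$$

For $n=3$ this is the equation of Yi and Kane [8]. For $n=2$ the quadratic term is absent.

For $n\ge3$ there is a fixed point at $u_{ab}=\epsilon/[2(n-2)]$. The uniform perturbation has eigenvalue $\epsilon$, and every other cyclically symmetric perturbation has eigenvalue $-n\epsilon/(n-2)$. One parameter thus suffices to reach this point, and the correlation-length exponent is $\nu\simeq1/(2K-1)$. At zero magnetization, the operators $2\cos\varphi^a\cos\varphi^b$ obey the same equation and give the same exponent.

## VII. Possible experimental realization

The moment $Z_n$ is the expectation value of the cyclic shift of $n$ copies. It can be measured by interfering $n$ atomic chains and counting particles [18], after dephasing them by light scattering as AFO propose. No postselection is needed. Our results indicate that a search for the transition needs at least three copies and repulsive interactions in the window (10) or (26). Since $Z_n$ is exponentially small in $L$, only short chains are practical.

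## VIII. Summary and discussion

We have proved that a lattice TLL under local density measurement passes from free to locked replicas at finite strength exactly when $1/2<K<1-1/n$. We have also obtained the universal entropy exactly at weak and at strong measurement. A transition of the kind proposed by AFO therefore exists, including an increase of $g$ with the measurement strength, but it requires $n\ge3$.

Three points remain open. First, we determined $g$ only for $\mu<\mu_-$ and $\mu>\mu_+$, and we did not prove that the free and locked intervals meet at a single point. Second, the XXZ results and the critical exponent are field-theoretical predictions. Third, our method requires integer $n$ and does not reach the von Neumann entropy.

## Appendix A: Proof of Lemma 1

Throughout, $C$ denotes constants independent of $L$. In steps 1–3 they depend only on $n,G,q,d,\delta,\eta$.

### 1. Flow equation

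A *cluster* $\xi$ is a finite nonempty multiset of particles $(x,\sigma)$, where $x\in\mathbb Z_L$ and $0\ne\sigma\in\mathbb Z^n$. It defines a configuration $s=\sum\sigma\delta_x$ and has size $N=\sum|\sigma|_1$. Conversely, we read a configuration as the multiset with one particle on each site where $s_x\ne0$.

For real $t>\ell_0$, write $\ell=\lceil t\rceil$ and define

$$B_t(\xi,\xi')=\sum_xY_{x,\ell}(\xi)\cdot J_\ell Y_{x,\ell}(\xi'),\qquad E_{\le t}=E_{\le\ell_0}+\int_{\ell_0}^tB_\tau(s,s)\,d\tau.$$

Attach a formal variable to each particle, and let $\zeta^\xi$ denote the resulting monomial. Define $c_t$ by

$$\sum_se^{-E_{\le t}(s)}\zeta^s=\exp\sum_\xi c_t(\xi)\zeta^\xi.$$

Multiplying coefficients by an additive function of $\xi$, such as a component of $Y_{x,\ell}$, is a derivation on power series. Therefore [14]

$$\partial_tc_t(\xi)=-B_t(\xi,\xi)c_t(\xi)-\sum_{\xi'+\xi''=\xi}B_t(\xi',\xi'')c_t(\xi')c_t(\xi'').\tag{A1}$$

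The coefficients $c_t$ are invariant under translations and under reversing all $\sigma$. For integer $t$, $c_t(\xi)$ vanishes if the sites of $\xi$ split into two groups more than $t$ apart, because the weight then factorizes.

### 2. Growth of a cluster with scale

Let $\|v\|=(v\cdot Gv/\Delta)^{1/2}$, so that nonzero vectors of $\Lambda$ have norm at least one. Define

$$m_\ell=\sum_x\Big\|\sum_{j=x}^{x+\ell-1}q(s_j)\Big\|,\qquad f_t=N+\max_{\ell\le\lceil t\rceil}m_\ell.$$

Both are subadditive in $\xi$. In addition, $m_{\ell+\ell'}\le m_\ell+m_{\ell'}$ and $\sum_x\|Y_{x,\ell}\|\le m_\ell+CN$.

If $s_x=s_{x+\ell}=0$, then $Y_{x,\ell}\in\Lambda$, and hence $\|Y_{x,\ell}\|^2\ge\|Y_{x,\ell}\|$. For the at most $2N$ other windows we use $\|Y\|^2\ge\|Y\|-1/4$. Hypothesis 1 then gives

$$\ell^2B_t(\xi,\xi)\ge(1-\eta)\Delta\,m_\ell-C_1N.\tag{A2}$$

**Claim.** *If $m_\ell\le(1-\eta)\ell$, there is $h:\mathbb Z_L\to\Lambda$ with $h_{x+1}-h_x=q(s_x)$ and*

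$$\sum_x\|h_x\|\le\eta^{-1}\max_{\ell'\le\ell}m_{\ell'}.\tag{A3}$$

*Proof.* The total charge has norm at most $m_\ell/\ell<1$, so it vanishes. A periodic primitive $h$ therefore exists. At most $m_\ell$ sites $x\in[0,L)$ have $h_{x+\ell}\ne h_x$, so at least $\eta\ell$ residue classes modulo $\ell$ contain no such site.

On each of these classes $r$, the function $h$ takes a single value $h^{(r)}$ throughout $[0,L+\ell)$. Every window $[x,x+\ell)$ contains one member of each class. Hence

$$\sum_r\sum_{x\in[0,L)}\|h_x-h^{(r)}\|\le\sum_{\ell'<\ell}m_{\ell'}.$$

Subtracting the best $h^{(r)}$ from $h$ proves the claim. ∎

In this situation $m_{\ell'}\le2\sum_x\|h_x\|$ for every $\ell'$, so $f$ never exceeds $2f_\ell/\eta$ at any larger scale.

Now take $\ell_0\le t'\le t$. Let $\ell_1=\lceil t'\rceil$, and let $\ell_*$ be the first integer in $[\ell_1,\lceil t\rceil]$ at which the claim applies. If there is none, let $\ell_*=\lceil t\rceil$. By subadditivity in $\ell$,

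$$f_t\le\frac2\eta f_{\ell_*}\le\frac4\eta\,\frac{\ell_*}{\ell_1}f_{t'}.$$

For $\ell_1<\ell<\ell_*$ we have $m_\ell/\ell^2>(1-\eta)/\ell$, and the sum of $1/\ell$ over this range is at least $\log(\ell_*/2\ell_1)$. Consequently,

$$f_t\le\frac8\eta f_{t'}\exp\Big(\frac1{1-\eta}\int_{t'}^t\frac{m_{\lceil\tau\rceil}}{\lceil\tau\rceil^2}\,d\tau\Big).\tag{A4}$$

Define

$$\Phi_t=f_t^{1+2\delta}e^{a_tN},\qquad a_t=1+\frac{C_1+1}t,\qquad r_t=\frac{m_{\lceil t\rceil}+N}{\lceil t\rceil^2}.$$

Equations (20), (A2), and (A4) show that, for every cluster,

$$\Phi_t\,e^{-\int_{t'}^tB_\tau(\xi,\xi)d\tau}\le C\,\Phi_{t'}\,e^{-\eta\int_{t'}^tr_\tau d\tau}.\tag{A5}$$

### 3. Convergence

Set

$$\mathcal N_t=\frac1L\sum_\xi|c_t|\Phi_t,\qquad\mathcal M_t=\frac1L\sum_\xi|c_t|\Phi_tr_t.$$

At $t=\ell_0$ we have a polymer gas. Its polymers $\gamma$ are the components of $s$ that are connected at range $\ell_0$, and their activities satisfy $w(\gamma)\le e^{-\kappa N(\gamma)}$.

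We use the Kotecký-Preiss criterion [19]. It states that if $\sum_{\gamma'\nsim\gamma}|w(\gamma')|e^{A(\gamma')}\le A(\gamma)$ for all $\gamma$, where $\nsim$ denotes incompatibility, then the terms of the cluster expansion incompatible with $\gamma$ have absolute sum at most $A(\gamma)$.

At most $j\ell_0^{j-1}$ connected sets of $j$ sites contain a given site. For small $\ell_0e^{-\kappa}$, the criterion therefore holds for the activities $w\,e^{(C_1+3)N}$ with $A=C\ell_0e^{-\kappa}N$. Since $f_{\ell_0}\le C\ell_0N$, we obtain

$$\mathcal N_{\ell_0}\le C\ell_0^3e^{-\kappa}.$$

The quadratic term of Eq. (A1) has weighted size

$$\mathcal S_t=\frac1L\sum_{\xi',\xi''}|B_t(\xi',\xi'')c_t(\xi')c_t(\xi'')|\,\Phi_t(\xi'+\xi'').$$

We bound $|B_t|$ by $C\ell^{-2}\sum_x\|Y_{x,\ell}(\xi')\|\,\|Y_{x,\ell}(\xi'')\|$, and $(f'+f'')^{1+2\delta}$ by $2(f'^{1+2\delta}+f''^{1+2\delta})$. Translation invariance then factorizes the double sum. Using $m_\ell+N\le f_t^{1+2\delta}$ in one factor gives $\mathcal S_t\le C\mathcal N_t\mathcal M_t$.

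Now integrate Eq. (A1) by variation of constants. Apply Eq. (A5) and the bound $\int_{t'}^\infty r_te^{-\eta\int_{t'}^tr}dt\le1/\eta$. The quantity $\mathcal X=\sup_t\mathcal N_t+\int_{\ell_0}^\infty\mathcal M_tdt$ then satisfies

$$\mathcal X\le C\Big(\mathcal N_{\ell_0}+\int_{\ell_0}^\infty\mathcal S_t\,dt\Big)\le C\mathcal N_{\ell_0}+C\mathcal X^2.\tag{A6}$$

If the left side is restricted to clusters with $N\le N_0$, the quadratic term involves only clusters with $N<N_0$. Induction on $N_0$ gives $\mathcal X\le2C\mathcal N_{\ell_0}$ whenever $4C^2\mathcal N_{\ell_0}\le1$. This fixes $\epsilon_0$.

The expansion thus converges uniformly in $t$ and $L$, and $\log\Xi=\lim_{t\to\infty}\sum_\xi c_t(\xi)$.

### 4. The gas is bound

At finite $t$, the derivation rule and the reversal symmetry give $\langle|X_k|^2\rangle=\sum_\xi c_t(\xi)|X_k(\xi)|^2$.

Take $t\ge L$ and $\ell=\lfloor\pi/|k|\rfloor$. The Fourier transform of $Y_{x,\ell}$ is $X_k$ times a factor of modulus at least $1/|k|$. Hence $\sqrt L\,|X_k|\le C\min(N,|k|f_t)$, and

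$$L|X_k|^2\le C|k|^{1+2\delta}\Phi_t.$$

Summing over $\xi$ and letting $t\to\infty$ proves Eq. (19).

### 5. Absence of a constant term

Let $R=\lfloor L/\log^2L\rfloor$ and $E_{>t}=\int_t^\infty B_\tau(\xi,\xi)\,d\tau\in[0,\infty]$. Integrating Eq. (A1) from $R$ gives

$$\log\Xi=\sum_\xi c_R(\xi)e^{-E_{>R}(\xi)}-\int_R^\infty\!dt\sum_{\xi',\xi''}B_t(\xi',\xi'')c_t(\xi')c_t(\xi'')\,e^{-E_{>t}(\xi'+\xi'')}.\tag{A7}$$

Consider the second term. Since $B_t$ is odd under reversal of $\xi''$, we may replace $e^{-E_{>t}}$ by $e^{-E_{>t}}-1$.

If the claim applies at scale $\lceil t\rceil$, then $\sum_x\|Y_{x,\ell}\|\le Cf_t$ for all $\ell$, and so $E_{>t}\le Cf_t^2/t$. If it does not apply, then $f_t\ge t/2$. In either case,

$$1-e^{-E_{>t}}\le C(f_t^2/t)^\delta.$$

Factorizing as in step 3, the integrand is at most $CL\,t^{-2-\delta}\mathcal N_t^2$. The second term is therefore $O(LR^{-1-\delta})$.

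We compare the first term, divided by its ring length, on two rings $L\le L'\le2L$, using the same $R$. Clusters with $N>\frac14\log^2L$ are negligible because of the factor $e^N$ in $\Phi$. The others lie in an arc of length $L/4$, and they have the same $c_R$ and $f_R$ on both rings. Those with $f_R>R/2$ contribute $O(R^{-1-2\delta})$.

For each remaining cluster the claim applies, and $\sum_x\|h_x\|<L/2$ for large $L$. Hence $h$, which is constant outside the arc, vanishes there. With $\tilde h=h+d(s)$ we have

$$E_{>R}=2\sum_{\ell>R}\Big[\sum_x\tilde h_x\cdot J_\ell\tilde h_x-\sum_{y-x\equiv\ell\ ({\rm mod}\ L)}\tilde h_x\cdot J_\ell\tilde h_y\Big].$$

Only the terms with $\ell=y-x+jL$ and $j\ge1$ depend on the ring length. They total at most $Cf_R^2/L^2\le C(f_R/L)^{1+2\delta}$.

Altogether, the values of $\log\Xi$ per site on the two rings differ by $O(R^{-1-\delta})=O(L^{-1-\delta/2})$. Summing over successive doublings of $L$ proves the lemma. ∎

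## Appendix B: Proof of Lemma 2

Assume Eq. (19), without loss of generality with $\delta<1$. In both gases there is a site value $\sigma$ with $d(\sigma)=0$ such that $e=q(\sigma)$ satisfies $e\cdot Ge=\Delta$.

Let $y_x$ be the primitive of $e\cdot X_x/|e|^2$ that has zero mean over the ring. Let $y_I$ be its average over an interval $I$ of $r$ sites. Then

$$\langle y_I^2\rangle\le\frac CL\sum_{k\ne0}|k|^{\delta-1}\min\big(1,(kr)^{-2}\big)\le Cr^{-\delta}.\tag{B1}$$

For $0<a\le L/8$ and $L/2<b\le5L/8$, let $s_{ab}$ be the configuration with $\sigma$ at $a$ and $-\sigma$ at $b$. Adding it raises $y$ by one on $(a,b]$, before the mean is subtracted. For each $\ell$, at most $2\min(\ell,L)$ windows carry charge, and that charge is $\pm e$. Equation (14) therefore gives

$$E(s_{ab})\le2\Delta\log L+C.\tag{B2}$$

Let $\mathcal A_{ab}$ be the event that $|y_I|<1/8$ for both of the following:

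- the interval $I_0=(L/4,L/2]$;
- every dyadic interval $I\subset(0,L]$ of length at least $r_0$ that lies within distance $4|I|$ of $a$ or $b$.

There are boundedly many such intervals at each dyadic scale. By Eq. (B1) and Chebyshev's inequality, ${\rm Pr}(\mathcal A_{ab})\ge1/2$ for a fixed large $r_0$ and all large $L$.

The event is symmetric under $s\to-s$, and $E$ is quadratic. Averaging the cross term over $\pm s$ gives

$${\rm Pr}(\mathcal A_{ab}+s_{ab})\ge e^{-E(s_{ab})}\,{\rm Pr}(\mathcal A_{ab})\ge cL^{-2\Delta}.\tag{B3}$$

These shifted events overlap little. Suppose that $s'+s_{ab}=s''+s_{a'b'}$, with $s'\in\mathcal A_{ab}$, $s''\in\mathcal A_{a'b'}$, and $a'-a\ge4r_0$. The interval $(a,a']$ contains a dyadic interval $I$ of length greater than $(a'-a)/4$, and both events constrain it. They imply $|y_I(s')-y_I(s'')|<1/4$. On the other hand, the two added steps differ by one on $I$, and their means differ by at most $1/4$. The difference is then at least $3/4$, which is a contradiction.

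The same argument applies to $b$ and $b'$. Each configuration therefore lies in at most $(8r_0)^2$ of the shifted events.

On every shifted event, $y_{I_0}\ge1-\frac58-\frac18=\frac14$. Summing Eq. (B3) over the order $L^2$ pairs $(a,b)$ and using Eq. (B1) once more, we obtain

$$c'L^{2-2\Delta}\le(8r_0)^2\,{\rm Pr}\big(y_{I_0}\ge\tfrac14\big)\le CL^{-\delta}.$$

For large $L$ this is impossible if $\Delta\le1$. ∎
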